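\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{The Greenberg--Shalom problem for generic dense subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\R{\mathbf{R}}
\newcommand\Q{\mathbf{Q}}
\newcommand\Z{\mathbf{Z}}
\newcommand\PP{\mathbf{P}}
\newcommand\bG{\mathbf{G}}
\newcommand\g{\mathfrak{g}}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Comm{Comm}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\im{im}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\PSL{PSL}
\DeclareMathOperator\PGL{PGL}

\begin{document}
\maketitle

\section{Introduction}

Let $k$ be $\R$ or $\Q_p$. By a {\em simple group} we mean the group $G$ of $k$-points of a connected, $k$-simple algebraic $k$-group of adjoint type, for example $\PGL_n(k)$. By restriction of scalars this includes the adjoint simple groups over all local fields of characteristic zero.

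An element $g\in G$ {\em commensurates} a subgroup $\Gamma$ if $\Gamma\cap g\Gamma g^{-1}$ has finite index in both $\Gamma$ and $g\Gamma g^{-1}$. These elements form a group $\Comm(\Gamma)$. By theorems of Borel and Margulis (see \cite{Ma}), a lattice in a noncompact simple group is arithmetic exactly when its commensurator is {\em almost dense}, that is, has closure of finite index. Greenberg \cite{Gr} and Shalom (see \cite{LLR}) asked whether every discrete, Zariski dense subgroup with almost dense commensurator is an arithmetic lattice. A companion question, going back to Benoist, asks whether a free group can be discrete in a product of two simple groups and dense in each factor. Both are discussed in \cite{BFMV}.

The earlier positive results restrict $\Gamma$. They cover finitely generated Fuchsian and Kleinian groups \cite{Gr,LLR,Mj}, groups whose limit set is not the whole boundary \cite{Gr,Mj}, and normal subgroups of lattices \cite{KM,FMV}. Here we leave $\Gamma$ arbitrary and study the commensurating group. A positive answer predicts that a dense subgroup commensurates no infinite discrete subgroup unless it commensurates an arithmetic lattice. We prove this prediction, and answer Benoist's question negatively, for generic pairs of generators.

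The first step is an inequality valid for every $\Gamma$. It also holds for {\em approximate subgroups}: symmetric sets $\Gamma\ni1$ with $\Gamma^2\subseteq F\Gamma$ for some finite set $F$. Let $m(g)$ be the least number of left translates of $\Gamma$ needed to cover $\Gamma g$, and let $\Comm(\Gamma)$ consist of the $g$ for which $m(g)$ and $m(g^{-1})$ are finite. If $\Gamma$ is a subgroup then $m(g)=[\Gamma:\Gamma\cap g\Gamma g^{-1}]$. Norms are taken in the adjoint representation.

\begin{theorem}\label{thm:index}
Let $\Gamma$ be a discrete, Zariski dense subgroup, or approximate subgroup, of a simple group $G$. There are $c,\alpha>0$ such that every $g\neq1$ in $\Comm(\Gamma)$ satisfies
$$m(g)\geq c\,\|g-1\|^{-\alpha}.$$
\end{theorem}

Call a finitely generated subgroup $\Lambda$ of $G$ {\em Diophantine} if there is $C$ with $\|g-1\|\geq e^{-C|g|}$ for all $g\ne 1$ in $\Lambda$, where $|g|$ is word length. This notion is due to Gamburd, Jakobson and Sarnak \cite{GJS}. Groups with algebraic entries have the property by Liouville's inequality. Since $m(gh)\leq m(g)m(h)$, Theorem \ref{thm:index} shows that every finitely generated subgroup of $\Comm(\Gamma)$ has it too. This leads to the main theorem.

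\begin{theorem}\label{thm:main}
Let $G=G_1\times\dots\times G_r$ be a product of simple groups, possibly over different fields. There is a dense $G_\delta$ subset $\mathcal G$ of $G\times G$ with the following property. Let $\Lambda$ be generated by a pair in $\mathcal G$, and suppose that its projection to each $G_i$ is nondiscrete, as happens when $\Lambda$ is almost dense. Then $\Lambda$ is free, and:
\begin{enumerate}
\item $\Lambda$ commensurates no infinite discrete subgroup of $G$.
\item If $\sigma:\Lambda\to H$ is a homomorphism to any locally compact group, and the graph of $\sigma$ is discrete in $G\times H$, then $\sigma$ has finite kernel and discrete image.
\item If $r=1$, then $\Lambda$ commensurates no discrete, Zariski dense approximate subgroup of $G$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item The three conclusions are the generic cases of three problems in \cite{BFMV}: the Greenberg--Shalom problem, the problem on irreducible discrete subgroups of products, and the version for approximate subgroups. The subgroups in (1) need not be finitely generated or contained in $\Lambda$. We know of no earlier example of a finitely generated dense free group satisfying (1) or (2).

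\item We do not settle the full problems. Theorem \ref{thm:main} concerns Baire category, and its proof gives no conclusion for Diophantine pairs. These include all pairs with algebraic entries. In $\mathrm{SU}(2)$ they are conjectured to have full Haar measure \cite{GJS,KR}.

\item The hypothesis on the projections holds for every free pair near $(1,1)$. This follows from the Zassenhaus lemma in the real factors and from compactness in the $p$-adic ones.

\item Theorem \ref{thm:index} is a quantitative form of the classical argument that the normalizer of a discrete, Zariski dense subgroup is discrete. The failure of the Diophantine property for Baire generic pairs in $\mathrm{SU}(2)$ is known; see \cite{GJS,KR}. The new point is that commensurating a discrete group forces this property.
\end{enumerate}

Theorem \ref{thm:index} also has consequences that involve no genericity.

\begin{corollary}\label{cor:count}
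Let $\Gamma$ and $G$ be as in Theorem \ref{thm:index}.
\begin{enumerate}
\item There is $D$ such that each compact subset of $G$ contains $O(N^D)$ elements $g$ with $m(g),m(g^{-1})\leq N$.
\item Let $\Lambda\subseteq\Comm(\Gamma)$ be a finitely generated, Zariski dense subgroup. If $\max_{|g|\leq n}m(g)$ grows subexponentially in $n$, then $\Lambda$ is discrete.
\end{enumerate}
\end{corollary}

For discrete subgroups of products, Theorem \ref{thm:index} is replaced by an inequality resembling the product formula of a number field. An element that is very close to the identity in one factor must be correspondingly large in the other.\bigskip\noindent
{\bf Outline of paper.} In \S\ref{sec:prelim} we establish two facts about subgroups of simple groups. The results above are proved in \S\ref{sec:proofs}. In \S\ref{sec:examples} we write down a dense free group satisfying the conclusions of Theorem \ref{thm:main}, and we indicate the limits of both theorems.

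\bigskip\noindent
{\bf Standing conventions.} A discrete subset is one that meets each compact set in a finite set. A homomorphism from an abstract group to a locally compact group is {\em proper} if compact sets have finite preimages. Equivalently, it has finite kernel and discrete image.

\section{Dynamics and relations in simple groups}\label{sec:prelim}

\subsection{The group $G$}\label{sec:group}

Let $G=\bG(k)$ be a simple group with Lie algebra $\g$ of dimension $d$. We identify $G$ with its image under the adjoint representation. This is a closed subset of $\End(\g)$ consisting of maps of determinant one. Fix a basis of $\g$, give $\g$ the maximum norm, and give $\End(\g)$ the operator norm. Put
$$\Omega=\{g\in G:\|g-1\|\leq 1/2\}.$$
This set is compact. If $g\neq1$ is close enough to $1$, the series $\log g$ converges to $\ad X$ for a nonzero $X\in\g$.

The Lie algebra $\g$ is simple over $k$, so a Zariski dense subgroup $\Lambda$ acts irreducibly on it. If $\Lambda$ is also nondiscrete, the Lie algebra of its closure is nonzero and $\Lambda$-invariant. The closure is therefore open.

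\subsection{Expanding sets}

Call a finite set $S\subseteq G$ {\em $K$-expanding} if $|SA|\geq K|A|$ for every finite subset $A$ of the projective space $\PP(\g)$. We construct such sets from singular limits of projective maps, as in \cite{Fu}, placed in general position, as in \cite{AMS}.

\begin{lemma}\label{lem:expand}
Let $\Sigma\subseteq G$ be a Zariski dense subset, let $\pi\in\End(\g)$ be nonzero and singular, and let $K\geq1$. There are $x_1,\dots,x_\ell\in\Sigma$ and a neighborhood $\mathcal O$ of $[\pi]$ in $\PP(\End(\g))$ such that
$$\{x_1\gamma x_1^{-1},\dots,x_\ell\gamma x_\ell^{-1}\}$$
is $K$-expanding for every $\gamma\in G$ with $[\gamma]\in\mathcal O$.
\end{lemma}

\begin{proof}
Choose $\ell\geq d(K+1)$. Let $W\neq\g$ and $W'\neq0$ be subspaces of $\g$. By irreducibility, $\{x:W'\subseteq xW\}$ is a proper Zariski closed subset of $\bG$. Since $\bG$ is connected, finitely many such sets cannot cover $\Sigma$.

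We can therefore choose $x_1,\dots,x_\ell\in\Sigma$ successively so that the following holds for both $W=\ker\pi$ and $W=\im\pi$: the subspace $x_iW$ contains no nonzero intersection of subspaces $x_jW$ with $j<i$. Each further translate then lowers the dimension of a nonzero intersection. Hence any $d$ of the subspaces $x_iW$ intersect in $0$.

By compactness there are open sets $U_i\supseteq\PP(x_i\ker\pi)$ and $V_i\supseteq\PP(x_i\im\pi)$ such that each point of $\PP(\g)$ lies in fewer than $d$ of the $U_i$ and fewer than $d$ of the $V_i$. The map $x_i\pi x_i^{-1}$ is defined on the compact set $\PP(\g)\setminus U_i$ and sends it into $V_i$. The same is then true of $s_i=x_i\gamma x_i^{-1}$, for all $i$, when $[\gamma]$ lies in a small neighborhood $\mathcal O$ of $[\pi]$.

Let $A\subseteq\PP(\g)$ be finite. There are at least $(\ell-d)|A|$ pairs $(i,\xi)$ with $\xi\in A\setminus U_i$. Send such a pair to $s_i\xi\in V_i$. For a given image there are at most $d$ choices of $i$, and $i$ determines $\xi$. So there are at least $(\ell-d)|A|/d\geq K|A|$ images.
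\end{proof}

If $\gamma_j$ leaves every compact subset of $G$, then $\|\gamma_j\|\to\infty$ while $\det\gamma_j=1$. Every accumulation point of $[\gamma_j]$ is thus singular, and can serve as $[\pi]$ in the lemma.

\subsection{Instability of nondiscrete free groups}

\begin{proposition}\label{prop:unstable}
Suppose that $\theta\in G\times G$ freely generates a nondiscrete, Zariski dense subgroup $\Lambda$. Then every neighborhood of $\theta$ contains a pair satisfying a nontrivial relation.
\end{proposition}

\begin{proof}
For $k=\R$ this is a case of a theorem of Glutsyuk \cite{Gl}: a pair in a nonsolvable real Lie group that freely generates a nondiscrete subgroup is a limit of pairs satisfying nontrivial relations. Assume from now on that $k=\Q_p$.

We identify elements of $\Lambda$ with reduced words $w$, and hence with word maps $G\times G\to G$. Let $T$ be the tangent space of $G\times G$ at $\theta$, and let $c(w):T\to\g$ be the right-trivialized derivative of $w$ at $\theta$. Then
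$$c(vw)=c(v)+v(\theta)c(w).$$
Setting $c_\tau(w)=c(w)\tau$ identifies $T$ with the space of cocycles $Z^1(\Lambda,\g)\cong\g^2$. The coboundaries form a subspace $B\cong\g$. Let $E$ be the centroid of $\g$, that is, the field of endomorphisms of $\g$ commuting with $G$. Then $T$ and $B$ are $E$-vector spaces, each $c(w)$ is $E$-linear, and $\dim_ET/B=\dim_E\g$.

\medskip
{\em Step 1: a bounded subgroup that detects cohomology.}
Let $U=\{g\in G:\|g\|\leq1\}$, a compact open subgroup, and let $\Lambda_0=\Lambda\cap U$. Suppose that a cocycle vanishes on $\Lambda_0$. Its value at $\lambda\in\Lambda$ is then fixed by $\Lambda_0\cap\lambda\Lambda_0\lambda^{-1}$. This group has open closure, so the value is $0$. Thus a cocycle that is a coboundary on $\Lambda_0$ lies in $B$.

Some finitely generated subgroups of $\Lambda_0$ have open closure: take generators near $1$ whose logarithms span $\ad\g$. Among these subgroups choose $\Lambda_1$ to minimize the dimension of
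$$\{\tau\in T: c_\tau|_{\Lambda_1}\text{ is a coboundary}\}.$$
If $\tau$ lies in this subspace, then by minimality $c_\tau$ is a coboundary on every finitely generated group between $\Lambda_1$ and $\Lambda_0$. The cobounding vector is always the same, since $\Lambda_1$ fixes no nonzero vector. Hence the subspace equals $B$.

\medskip
{\em Step 2: words near $1$ with surjective derivative.}
Let $U_1$ be the closure of $\Lambda_1$. Let $J$ be the closure of $\{(c(w),w(\theta)):w\in\Lambda_1\}$ in $\Hom_E(T,\g)\rtimes U_1$. Since $\Lambda_1$ is finitely generated, the ultrametric inequality shows that $J$ is compact. The group $N=J\cap\Hom_E(T,\g)$ is a $U_1$-invariant $\Z_p$-module. Its $\Q_p$-span is therefore a $G$-submodule of $\Hom_E(T,\g)$, and so equals $\Hom_E(T/T',\g)$ for some $E$-subspace $T'$.

For $\tau\in T'$, evaluation at $\tau$ descends from $J$ to a continuous cocycle $U_1=J/N\to\g$. Such a cocycle is analytic. By Whitehead's lemma it is a coboundary on an open subgroup, and hence, by averaging, on $U_1$. Step 1 now gives $T'\subseteq B$. Consequently $N$ contains a surjection $\psi:T\to\g$, and there are words $w_j\in\Lambda_1$ with
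$$w_j(\theta)\to1,\qquad c(w_j)\to\psi.$$
These words are nontrivial for large $j$, because $\psi\neq0$.

\medskip
{\em Step 3: solving $w_j=1$.}
Choose an analytic chart $\Z_p^{2d}\to G\times G$ centered at $\theta$. Take it so small that the word maps of the generators of $\Lambda_1$, and of their inverses, are given by matrices of convergent power series with coefficients in $\Z_p$. The same then holds for every $w_j$.

Let $P:\End(\g)\to\g$ be a linear left inverse of $\ad$. The map $g\mapsto P(g-1)$ is injective near $1$ in $G$. The power series $f_j=P(w_j-1)$ have uniformly bounded coefficients. Moreover $f_j(0)\to0$, and their derivatives at $0$ converge to a surjection. By Hensel's lemma, for large $j$ they have zeros $z_j$ with $z_j\to0$. Each $w_j$ is $1$-Lipschitz in the chart, so $w_j(z_j)\to1$. Hence $w_j(z_j)=1$ for large $j$.
\end{proof}

\section{Proving the generic case}\label{sec:proofs}

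In \S\S\ref{sec:small}--\ref{sec:products} the group $G$ is simple. Both of our inequalities come from counting the conjugates of an element near the identity.

\subsection{Conjugates of a small element}\label{sec:small}

\begin{lemma}\label{lem:conj}
Let $S\subseteq G$ be $K$-expanding. There are $L\geq2$ and $\varepsilon>0$ with the following property. If $g\in G$ and $0<\|g-1\|<\varepsilon$, there is an integer $n\geq0$ such that
$$\|g-1\|>\tfrac12L^{-n-1}$$
and $\{ugu^{-1}:u\in S^n\}$ is a subset of $\Omega$ with at least $K^n$ elements.
\end{lemma}

\begin{proof}
Take $L\geq2$ with $\|s\|\,\|s^{-1}\|\leq L$ for all $s\in S$. Take $\varepsilon<1/2$ so small that $\log g=\ad X$ with $X\neq0$ whenever $0<\|g-1\|<\varepsilon$. Let $n$ be the largest integer with $L^n\|g-1\|\leq1/2$. Then the stated inequality holds, and $ugu^{-1}\in\Omega$ for all $u\in S^n$.

Since $\log(ugu^{-1})=\ad(uX)$, the conjugate $ugu^{-1}$ determines the point $u[X]$ of $\PP(\g)$. There are at least $K^n$ such points.
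\end{proof}

\subsection{Commensurators}

\noindent{\bf Proof of Theorem \ref{thm:index}.}
Write $\Gamma^2\subseteq F\Gamma$ with $|F|=b$. For a subgroup we can take $b=1$. The set $\Gamma$ is infinite and discrete, so its image in $\PP(\End(\g))$ accumulates at a singular point. Lemma \ref{lem:expand}, with $\Sigma=\Gamma$, gives a $2b^6$-expanding set $S\subseteq\Gamma^3$. Let $L$ and $\varepsilon$ be given by Lemma \ref{lem:conj}.

Let $g\in\Comm(\Gamma)$ satisfy $0<\|g-1\|<\varepsilon$, and take $n$ as in that lemma. Write $\Gamma g\subseteq F_g\Gamma$ with $|F_g|=m(g)$. We have $\Gamma^{j+1}\subseteq F^j\Gamma$ for all $j\geq0$. Hence the conjugates $ugu^{-1}$, for $u\in S^n$, lie in
$$\Gamma^{3n+1}g\,\Gamma^{3n}\subseteq F^{3n}F_gF^{3n}\,\Gamma.$$
This is a union of at most $b^{6n}m(g)$ left translates of $\Gamma$.

If $y,z\in\Omega$ lie in the same translate, then $y^{-1}z\in\Gamma^2\cap\Omega^{-1}\Omega$. This set is finite, say of cardinality $M$. It follows that
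$$(2b^6)^n\leq Mb^{6n}m(g),\qquad\text{so}\qquad 2^n\leq Mm(g).$$
Put $\alpha=\log2/\log L$. Lemma \ref{lem:conj} gives $2^{n+1}>(2\|g-1\|)^{-\alpha}$, which proves the inequality when $\|g-1\|<\varepsilon$. For the remaining $g$ it holds once $c\leq\varepsilon^\alpha$, since $m(g)\geq1$. $\diamond$

\bigskip
\noindent{\bf Proof of Corollary \ref{cor:count}.}
From $\Gamma gh\subseteq F_g\Gamma h\subseteq F_gF_h\Gamma$ we get $m(gh)\leq m(g)m(h)$. So two distinct elements $g,h$ counted in (1) satisfy $m(g^{-1}h)\leq N^2$, and therefore
$$\|g^{-1}\|\,\|h-g\|\geq\|g^{-1}h-1\|\geq(c/N^2)^{1/\alpha}.$$
A packing estimate in the $d^2$-dimensional space $\End(\g)$ gives (1) with $D=2d^2/\alpha$.

For (2), suppose that $\Lambda$ is nondiscrete, so that its closure is open. We claim that some compact set contains exponentially many elements of $\Lambda$ of length at most $n$. This contradicts (1) and the growth hypothesis.

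If $k=\Q_p$, the intersection of $\Lambda$ with a compact open subgroup is Zariski dense. It contains a nonabelian free group by the Tits alternative \cite{Ti}, which proves the claim. If $k=\R$, we use a theorem of Breuillard and Gelander \cite{BG}: a finitely generated dense subgroup of a connected, non-nilpotent real Lie group has exponential local growth. In particular, the number of its elements of length at most $n$ in a large enough compact set grows exponentially. Applying this to the finite index subgroup $\Lambda\cap G^\circ$ proves the claim. $\diamond$

\subsection{Discrete subgroups of products}\label{sec:products}

Let $H$ be a locally compact group generated by a compact symmetric neighborhood $V$ of the identity. Write $|h|_V$ for word length with respect to $V$.

\begin{proposition}[Product inequality]\label{prop:product}
Let $\Delta$ be a group, and let $\rho:\Delta\to G$ and $\sigma:\Delta\to H$ be homomorphisms. Suppose that $\rho(\Delta)$ is Zariski dense, that $(\rho,\sigma)$ is proper, and that $\sigma$ is not proper. Then there is $C$ such that
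$$\|\rho(\lambda)-1\|\geq e^{-C(1+|\sigma(\lambda)|_V)}$$
for every $\lambda\in\Delta$ with $\rho(\lambda)\neq1$.
\end{proposition}

\begin{proof}
Cover $V^2$ by $b$ left translates of $V$. Then $V^R$ is covered by $b^R$ left translates of $V$, for each integer $R\geq0$. Let $M$ be the cardinality of the preimage of $\Omega^{-1}\Omega\times V^2$ under $(\rho,\sigma)$. Comparing elements whose images lie in the same translate gives
\begin{equation}\label{eq:count}
\#\{\mu\in\Delta:\rho(\mu)\in\Omega,\ |\sigma(\mu)|_V\leq R\}\leq Mb^R.
\end{equation}

We next find a finite set $\widetilde S\subseteq\Delta$ such that $\sigma(\widetilde S)\subseteq V$ and $\rho(\widetilde S)$ is $2b^2$-expanding. Since $\sigma$ is not proper, some compact subset of $H$ has infinite preimage. Covering it by finitely many translates shows that $\sigma^{-1}(W)$ is infinite for every compact neighborhood $W$ of $1$. By properness of $(\rho,\sigma)$, the set $\rho(\sigma^{-1}(W))$ is unbounded.

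Let $\Pi_W$ be the set of singular points in the closure of the image of $\rho(\sigma^{-1}(W))$ in $\PP(\End(\g))$. The sets $\Pi_W$ are compact and nonempty, and they decrease with $W$. They therefore have a common point $[\pi]$.

Apply Lemma \ref{lem:expand} to $\pi$, with $\Sigma=\rho(\Delta)$ and $K=2b^2$. This gives elements $x_i=\rho(\delta_i)$ and a neighborhood $\mathcal O$. Choose $W$ with $\sigma(\delta_i)W\sigma(\delta_i)^{-1}\subseteq V$ for all $i$. Since $[\pi]\in\Pi_W$, there is $\gamma\in\sigma^{-1}(W)$ with $[\rho(\gamma)]\in\mathcal O$. The set $\widetilde S=\{\delta_i\gamma\delta_i^{-1}\}$ has the required properties.

Let $L$ and $\varepsilon$ be given by Lemma \ref{lem:conj} for $\rho(\widetilde S)$. It suffices to treat $\lambda$ with $0<\|\rho(\lambda)-1\|<\varepsilon$. Take $n$ as in that lemma. There are at least $(2b^2)^n$ elements $\mu=u\lambda u^{-1}$ with $u\in\widetilde S^n$. Each satisfies $\rho(\mu)\in\Omega$ and $|\sigma(\mu)|_V\leq|\sigma(\lambda)|_V+2n$. By \eqref{eq:count},
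$$2^n\leq Mb^{|\sigma(\lambda)|_V}.$$
Together with $\|\rho(\lambda)-1\|>\frac12L^{-n-1}$, this proves the proposition.
\end{proof}

\subsection{Groups that are not Diophantine}

\begin{proposition}\label{prop:liouville}
Let $\Lambda$ be a finitely generated subgroup of $G=G_1\times\dots\times G_r$. Suppose that its projection to each $G_i$ is Zariski dense and not Diophantine. Then conclusions (1)--(3) of Theorem \ref{thm:main} hold for $\Lambda$.
\end{proposition}

\begin{proof}
Conclusion (3) follows from Theorem \ref{thm:index}. Indeed, if $\Lambda\subseteq\Comm(\Gamma)$ then $m(g)\leq A^{|g|}$ on $\Lambda$ for some $A$, and so $\Lambda$ is Diophantine.

For the other two conclusions we use the following statement.

\medskip
{\it Let $\Delta$ be a group with $\Lambda\subseteq\Delta\subseteq G$, and let $\sigma:\Delta\to H$ be a homomorphism to a compactly generated locally compact group. If the graph of $\sigma$ is discrete, then $\sigma$ is proper.}

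\medskip
To prove it, let $\rho_i:\Delta\to G_i$ be the projection, and put $\sigma_i=(\rho_{i+1},\dots,\rho_r,\sigma)$. Simple groups are compactly generated, so the target of each $\sigma_i$ is too. By hypothesis $\sigma_0$ is proper. Suppose that $\sigma_{i-1}=(\rho_i,\sigma_i)$ is proper and $\sigma_i$ is not. On $\Lambda$, the word length of $\sigma_i(\lambda)$ is at most a constant times $|\lambda|$. Proposition \ref{prop:product} then shows that $\rho_i(\Lambda)$ is Diophantine, a contradiction. By induction $\sigma_r=\sigma$ is proper.

For (2), replace $H$ by a compactly generated open subgroup containing $\sigma(\Lambda)$, and take $\Delta=\Lambda$.

For (1), suppose that $\Lambda$ commensurates a discrete subgroup $\Gamma$, and let $\Delta=\langle\Lambda,\Gamma\rangle$. Let $\sigma$ be the permutation action of $\Delta$ on $\Delta/\Gamma$. Let $H$ be the closure of its image in the topology of pointwise convergence; this is the Schlichting completion (see \cite{SW}). The orbits of $\Gamma$ on $\Delta/\Gamma$ are finite. So the stabilizer $U\subseteq H$ of the trivial coset is compact and open, and $\sigma^{-1}(U)=\Gamma$. The group $H$ is generated by $U$ and the images of the generators of $\Lambda$. The graph of $\sigma$ is discrete, since it meets $G\times U$ in the graph of $\sigma|_\Gamma$. Thus $\sigma$ is proper, and $\Gamma=\sigma^{-1}(U)$ is finite.
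\end{proof}

It remains to show that this proposition applies to generic pairs.

\bigskip
\noindent{\bf Proof of Theorem \ref{thm:main}.}
First let $G$ be simple. By Tits \cite[Theorem 3]{Ti}, a Zariski dense subgroup of a connected semisimple group in characteristic zero contains a pair that freely generates a Zariski dense subgroup. In particular $G$ contains such a pair.

It follows that each equation $w=1$, for $w$ a nontrivial word, defines a proper subvariety of $\bG\times\bG$. The pairs whose words fail to span the same subalgebra of $\End(\g)$ as $G$ also lie in a proper subvariety. The $k$-points of each of these subvarieties are closed and nowhere dense. Let $\mathcal Z$ be the complement of their union, a dense $G_\delta$ set. A pair in $\mathcal Z$ generates a free group acting irreducibly on $\g$. The Lie algebra of its Zariski closure is nonzero and invariant, so the group is Zariski dense.

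For each positive integer $C$, consider the closed set
$$D_C=\{\theta\in G\times G:\|w(\theta)-1\|\geq e^{-C|w|}\text{ for all nontrivial reduced words }w\}.$$
Its boundary is nowhere dense. Hence $\mathcal G=\mathcal Z\setminus\bigcup_C\partial D_C$ is a dense $G_\delta$ set.

Suppose that $\theta\in\mathcal G$ generates a Diophantine group. Then $\theta$ lies in the interior of some $D_C$, so no nearby pair satisfies a nontrivial relation. By Proposition \ref{prop:unstable} the group is discrete. Thus a nondiscrete group generated by a pair in $\mathcal G$ is free, Zariski dense and not Diophantine.

For a product $G$, let $\mathcal G$ be the product of the sets just constructed for the factors. The theorem now follows from Proposition \ref{prop:liouville}. $\diamond$

\section{Explicit examples}\label{sec:examples}

We give one group to which the results apply, and then show what cannot be improved.

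\bigskip\noindent
{\bf A dense free group that commensurates no infinite discrete group.}
Let $n_1=2$ and $n_{j+1}=2^{n_j^2}$, and put
$$x=\sum_{j\geq1}\frac1{n_j},\qquad q=2-2\cos\pi x.$$
Let $\Lambda\subseteq\PGL_2(\R)$ be generated by
$$a=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad b=\begin{pmatrix}1&q\\0&1\end{pmatrix}.$$
These are opposite unipotents, so $\Lambda$ is Zariski dense.

The matrix $R=ab^{-1}$ has trace $2\cos\pi x$. Its action on $\g$ is therefore conjugate to a rotation through the angle $2\pi x$. The fractional part of $n_jx$ is positive and at most $2n_j2^{-n_j^2}$. So there is $A$ such that
$$0<\|R^{n_j}-1\|\leq A\,n_j2^{-n_j^2}\qquad\text{for all }j.$$
Thus $\Lambda$ is dense in $\PSL_2(\R)$ and is not Diophantine. By Proposition \ref{prop:liouville} it satisfies conclusions (1)--(3) of Theorem \ref{thm:main}.

Since groups with algebraic entries are Diophantine, $q$ is transcendental. The analogous pair with $q=4$ is free by ping-pong, so $\Lambda$ is free. In this example Theorem \ref{thm:index} says more. Because $m(R^n)\leq m(R)^n$, the single elliptic element $R$ commensurates no nonelementary Fuchsian group, whether finitely generated or not.

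\bigskip\noindent
{\bf The arithmetic case.}
Let $\Gamma=\PSL_2(\Z)$, and let $g_N$ be the upper unipotent matrix with off-diagonal entry $1/N$. Then $\|g_N-1\|$ is comparable to $1/N$. The group $\Gamma\cap g_N\Gamma g_N^{-1}$ contains the principal congruence subgroup of level $N^2$, so $m(g_N)\leq N^6$. The power in Theorem \ref{thm:index} therefore cannot be replaced by a function of faster than polynomial growth.

The finitely generated dense group $\PSL_2(\Z[1/2])$ commensurates $\Gamma$. It is discrete in $\PGL_2(\R)\times\PGL_2(\Q_2)$, with nondiscrete second projection. So the conclusions of Proposition \ref{prop:liouville} can fail for Diophantine groups. Whether they can fail without an arithmetic lattice being responsible is the part of the problem that remains open.

\end{document}
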